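# When Is the Posterior Mode of the Power Parameter Equal to One?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under the normalized power prior, the data decide how much historical information is borrowed through the posterior of a power parameter $\delta\in[0,1]$. Ye, Han, Duan and Bai (2022) showed that in an exponential family the posterior mode of $\delta$ is 1 if a certain inequality holds at every $\delta$. We ask whether their condition is also necessary, and whether it suffices to check it at $\delta=1$.

With a uniform prior on $\delta$, both answers are positive in every regular exponential family, for any fixed smooth positive initial prior, once the samples are large. The mode then equals 1 when an explicit divergence statistic lies below the dimension of the parameter, up to a vanishing error. We also determine exactly the families in which both answers stay positive uniformly over conjugate initial priors. They include the multinomial and univariate normal populations, but not the multivariate normal with unknown covariance. For Bernoulli, Poisson, exponential and known-variance normal data, the criterion is exact at all sample sizes and for all conjugate priors.

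## 1. Introduction

When a study is small and earlier data on the same question exist, the power prior of Ibrahim and Chen (2000) lets the earlier data enter through a fractional power $\delta$ of their likelihood. The normalized power prior of Duan et al. (2006) treats $\delta$ as unknown, in the hope that its posterior will reflect the agreement between the two samples. Under a uniform prior on $\delta$, the posterior mode is also the empirical Bayes power of Gravestock and Held (2017), so a mode at 1 recommends complete pooling.

The general theorem supporting this hope is Theorem 4.1 of Ye et al. (2022). It gives a sufficient condition for the mode to be 1 in an exponential family, and shows that the condition holds when the two samples have equal averages of the sufficient statistic. The condition involves posterior integrals at every $\delta$. The theorem has no converse, and it does not say how much discrepancy is tolerated.

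Exact answers are available in special cases. Gravestock and Held (2017) give the mode in closed form for a normal mean with known variance and a flat initial prior. Levin and Reeds (1977) proved that the Dirichlet-multinomial likelihood is unimodal in its concentration parameter, with a similar result for the negative binomial. In our setting their theorem covers multinomial data with the improper Dirichlet prior whose parameters are all zero.

For large samples, Pawel et al. (2023) and Shen et al. (2023) studied the limiting posterior of $\delta$ under exact agreement and under fixed conflict. Reznik (2026) derived the fixed power that minimizes expected predictive loss. To our knowledge, no converse to the theorem of Ye et al. is known for general exponential families.

The natural statement to aim for is that the mode is 1 if and only if their inequality holds at the single point $\delta=1$. This article makes three contributions to that statement. First, we prove it for every regular family and every fixed smooth positive initial prior in large samples, and locate the resulting threshold. Second, we show that it can fail at arbitrarily large sample sizes under informative conjugate priors, and we characterize the families in which it does not. Third, we prove it without any restriction on sample sizes for several standard populations. The proofs are collected in the Appendix.

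## 2. The Normalized Power Prior in an Exponential Family

### 2.1 Model and Initial Priors

Let the current data $D$ and the historical data $D_0$ be independent samples, of sizes $n$ and $n_0$, from
$$f(x|\theta)=h(x)\exp\{\theta'T(x)-\psi(\theta)\},\qquad \theta\in\Theta\subset\mathbb R^k .$$
We assume that the family is minimal and regular, so that $\Theta$ is the natural parameter space and is open. Then $\nabla\psi$ maps $\Theta$ smoothly and bijectively onto the interior $\mathcal M$ of the convex hull of the support of $T(x)$ (Barndorff-Nielsen, 1978).

Write $\theta(\mu)$ for the inverse map, $\psi^*$ for the convex conjugate of $\psi$, and $\Sigma(\mu)$ for the covariance matrix of $T(x)$ when its mean is $\mu$. Thus $\nabla\psi^*=\theta(\mu)$ and $\nabla^2\psi^*=\Sigma(\mu)^{-1}$. The *compatibility statistics* $T$ and $T_0$ are the averages of $T(x)$ over $D$ and $D_0$.

We use the Kullback-Leibler (KL) divergence and a Pearson-type divergence:
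$$K(\mu_0,\mu)=\psi^*(\mu_0)-\psi^*(\mu)+(\mu-\mu_0)'\theta(\mu),\qquad 
\chi(\mu_0,\mu)=(\mu-\mu_0)'\Sigma(\mu)^{-1}(\mu-\mu_0).$$

A *base prior* is a positive $C^\infty$ function $\nu$ on $\Theta$ such that, for some $\tau\ge0$,
$$\int_\Theta \nu(\theta)\exp\{\tau[\mu'\theta-\psi(\theta)]\}\,d\theta<\infty\quad\text{for all }\mu\in\mathcal M .$$
Every smooth positive probability density qualifies. So do $\nu\equiv1$ (Diaconis and Ylvisaker, 1979, Theorem 1) and the reference prior of the normal population. We consider initial priors
$$\pi_0(\theta)\propto\nu(\theta)\exp\{t_0[\mu_*'\theta-\psi(\theta)]\},\qquad t_0\ge0,\ \mu_*\in\mathcal M. \tag{2.1}$$
The choice $t_0=0$ gives $\nu$ itself, and $\nu\equiv1$ gives the usual conjugate priors.

### 2.2 Three Statements about the Mode

The posterior of $\delta$ is proportional to $\pi_0(\delta)m(\delta)$, where
$$m(\delta)=\frac{\int_\Theta L(\theta|D)L(\theta|D_0)^\delta\pi_0(\theta)\,d\theta}{\int_\Theta L(\theta|D_0)^\delta\pi_0(\theta)\,d\theta}.$$
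With an improper initial prior, the denominator may be infinite for small $\delta$ (Han et al., 2023). Let $\delta_*$ be the infimum of the $\delta\ge0$ for which it is finite. We assume $\delta_*<1$ and work on $(\delta_*,1]$.

Put $g(\delta)=\frac{d}{d\delta}\log m(\delta)$. In the notation of Ye et al. (2022), $g=h_1+n_0(T_0-T)'h_2$, and their condition is $\frac{d}{d\delta}\log\pi_0(\delta)+g(\delta)\ge0$ for all $\delta$. We take $\pi_0(\delta)$ to be uniform and compare three statements.

- **(S1)** $g(\delta)\ge0$ for all $\delta\in(\delta_*,1]$.
- **(S2)** The posterior density of $\delta$ attains its maximum at 1.
- **(S3)** $g(1)\ge0$.

Their theorem is the implication (S1) $\Rightarrow$ (S2), and (S2) $\Rightarrow$ (S3) is immediate. Statement (S1) also places the mode at 1 for every nondecreasing $\pi_0(\delta)$.

Call the posterior *single-peaked* if $g'(\delta)<0$ at every zero of $g$ in $(\delta_*,1]$. In that case $g$ has at most one zero, and it can only change sign from positive to negative. Hence a single-peaked posterior is unimodal, and (S1), (S2) and (S3) are then equivalent.

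## 3. Results on the Posterior Mode of the Power Parameter

### 3.1 A Fixed Initial Prior

For $T_0\in\mathcal M$, define
$$Q=\frac{2n_0(n+n_0)}{n}\,K(T_0,\bar T),\qquad \bar T=\frac{n_0T_0+nT}{n_0+n}.$$

**Theorem 3.1.** *Consider any regular exponential family, let $\pi_0(\theta)=\nu(\theta)$ be a base prior, and let $S\subset\mathcal M$ be compact. There are constants $N$ and $C$ with the following properties.*

*(a) If $n\ge N$ and $T,T_0\in S$, the posterior of $\delta$ is single-peaked, whatever the value of $n_0$.*

*(b) If $n,n_0\ge N$ and $T_0\in S$, then (S1), (S2) and (S3) are equivalent for every current sample. With $\eta=n^{-1/2}+n_0^{-1}$,*
$$\text{they hold if } Q\le k-C\eta,\qquad\text{and they fail if } Q\ge k+C\eta .$$
*If $\nu$ is the Jeffreys prior, one may take $\eta=n_0^{-1}$.*

The ratio $n/n_0$ is unrestricted. When both samples come from one population, $Q$ is asymptotically $\chi^2_k$. The probability of a mode at 1 therefore tends to $P(\chi^2_k\le k)$, which is about $0.68$ for $k=1$.

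### 3.2 Informative Initial Priors

Now let the weight $t_0$ in (2.1) be arbitrary, so that the initial prior may be as informative as the data. The answer then depends on the family, through the following condition.

**Condition (F).** For all $\mu_0,\mu,x\in\mathcal M$ and $s\in(0,1)$, with $\tilde\mu=(1-s)\mu+sx$,
$$K(\mu_0,\tilde\mu)=K(\mu_0,\mu)\quad\Longrightarrow\quad(1-s)\,\chi(\mu_0,\tilde\mu)\le\chi(\mu_0,\mu).$$

This condition involves neither priors nor data. Geometrically, it says that $\log\chi(\mu_0,\cdot)$ is 1-Lipschitz on each KL sphere for the Funk metric of the convex set $\mathcal M$.

Say that a property *holds uniformly in large samples* if, for every compact $S\subset\mathcal M$, there is an $N$ such that the property holds whenever
$$n\ge N,\qquad n_0\ge1,\qquad t_0\ge0,\qquad \mu_*,T,T_0\in S.$$

**Theorem 3.2.** *For any regular exponential family and any base prior, the following are equivalent.*

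*(i) Condition (F) holds.*

*(ii) The posterior of $\delta$ is single-peaked, uniformly in large samples.*

*(iii) The condition of Ye et al. is necessary, that is, (S2) $\Rightarrow$ (S1), uniformly in large samples.*

*(iv) The condition at the endpoint is sufficient, that is, (S3) $\Rightarrow$ (S2), uniformly in large samples.*

*If (F) fails, there are proper priors (2.1) and arbitrarily large samples for which the posterior density of $\delta$ is U-shaped.*

Condition (F) is explicit in two broad cases.

**Corollary 3.3.** *(a) Let $k=1$ and $\mathcal M=(a_-,a_+)$, and let $v(\mu)$ be the variance function. Then (F) holds if and only if*
$$-\frac{3}{a_+-\mu}\ \le\ \frac{v'(\mu)}{v(\mu)}\ \le\ \frac{3}{\mu-a_-}\qquad\text{for all }\mu\in\mathcal M, \tag{3.1}$$
*where $3/\infty=0$.*

*(b) If $\mathcal M=\mathbb R^k$, then (F) holds if and only if $T(x)$ is normal with known covariance.*

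Among the six families with quadratic variance function (Morris, 1982), the normal, Poisson, gamma, binomial and negative binomial satisfy (3.1). The generalized hyperbolic secant family does not.

### 3.3 Arbitrary Sample Sizes

**Theorem 3.4.** *For all sample sizes and all data, the posterior of $\delta$ is single-peaked or constant in each of the following cases. In particular, (S1), (S2) and (S3) are equivalent.*

*(a) Bernoulli, binomial, or negative binomial data with known integer size, and any beta initial prior.*

*(b) Poisson data, or gamma data with known integer shape, and any gamma initial prior on the rate.*

*(c) $N_k(\mu,\Sigma)$ data with $\Sigma$ known, and a flat or $N_k(\mu_*,\Sigma/t_0)$ initial prior.*

## 4. Commonly Used Populations

### 4.1 Bernoulli Population

Suppose that $D$ has $y$ successes and $z$ failures, that $D_0$ has $y_0$ and $z_0$, and that the initial prior is $\mathrm{Beta}(\alpha,\beta)$. By Theorem 3.4, the mode is 1 if and only if
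$$\sum_{j=0}^{y-1}\frac{y_0}{\alpha+y_0+j}+\sum_{j=0}^{z-1}\frac{z_0}{\beta+z_0+j}\ \ge\ \sum_{j=0}^{n-1}\frac{n_0}{\alpha+\beta+n_0+j}.$$

In the vaccine trial analyzed by Ye et al. (2022), the response rates among controls are $932/1236$ historically and $426/592$ currently. This gives $Q\approx2.5>1$, in line with the interior mode $0.181$ that they report. Theorem 3.4 shows that this posterior has no second peak.

### 4.2 Multinomial Population

**Result 1.** *The multinomial family satisfies (F), for any number of categories.*

The requirement $n\ge N$ in Theorem 3.2 cannot be discarded here. Take three categories, a $\mathrm{Dir}(1,1,1)$ initial prior, and current counts $(1,1,0)$. Then
$$m(\delta)\propto\frac{(1+\delta y_{01})(1+\delta y_{02})}{(3+\delta n_0)(4+\delta n_0)},$$
and the right side equals $1/12$ at $\delta=0$.

- For historical counts $(15,15,22)$, we get $g(1)=3/3080>0$, but the right side at $\delta=1$ is $32/385<1/12$. So (S3) holds and (S2) fails.
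- For historical counts $(20,20,29)$, the function $g$ has one zero, $g(0)=-1/4$, and the right side at $\delta=1$ is $49/584>1/12$. So (S2) holds and (S1) fails.

### 4.3 Normal Population

**Result 2.** *The univariate normal family with unknown mean and variance satisfies (F). The normal family in dimension at least two with unknown mean and covariance matrix does not.*

For multivariate normal data, an informative normal-inverse-Wishart initial prior can therefore produce a U-shaped posterior for $\delta$ at arbitrarily large sample sizes. By Theorem 3.1, a fixed initial prior cannot do so while $T$ and $T_0$ stay in a compact set.

## 5. Summary and Discussion

We have turned the sufficient condition of Ye et al. (2022) into a necessary and sufficient one that is checked at a single point, and have identified when this is possible. For a fixed initial prior it is possible in every regular family in large samples, with threshold $Q\approx k$. Uniformly over conjugate priors, it is possible exactly under condition (F).

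Some limitations remain. The constants in Theorems 3.1 and 3.2 are not explicit and depend on the compact set. Curved families, which Ye et al. allow, are not covered, and the converse statements concern the uniform prior on $\delta$. Finally, we have not classified the families in which the equivalence holds at every sample size. Section 4.2 shows that (F) is not enough for that.

## References

Barndorff-Nielsen, O. (1978). *Information and Exponential Families in Statistical Theory*. Wiley.

Diaconis, P., Ylvisaker, D. (1979). Conjugate priors for exponential families. *Ann. Statist.* 7, 269–281.

Duan, Y., Ye, K., Smith, E. P. (2006). Evaluating water quality using power priors to incorporate historical information. *Environmetrics* 17, 95–106.

Gravestock, I., Held, L. (2017). Adaptive power priors with empirical Bayes for clinical trials. *Pharm. Stat.* 16, 349–360.

Han, Z., Ye, K., Wang, M. (2023). A study on the power parameter in power prior Bayesian analysis. *Amer. Statist.* 77, 12–19.

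Hörmander, L. (1985). *The Analysis of Linear Partial Differential Operators III*. Springer.

Ibrahim, J. G., Chen, M.-H. (2000). Power prior distributions for regression models. *Statist. Sci.* 15, 46–60.

Levin, B., Reeds, J. (1977). Compound multinomial likelihood functions are unimodal: proof of a conjecture of I. J. Good. *Ann. Statist.* 5, 79–87.

Morris, C. N. (1982). Natural exponential families with quadratic variance functions. *Ann. Statist.* 10, 65–80.

Pawel, S., Aust, F., Held, L., Wagenmakers, E.-J. (2023). Normalized power priors always discount historical data. *Stat* 12, e595.

Reznik, Y. A. (2026). The optimal discounting parameter of the power prior under predictive log-loss. arXiv:2608.12159.

Shen, Y., Carvalho, L. M., Psioda, M. A., Ibrahim, J. G. (2023). Optimal priors for the discounting parameter of the normalized power prior. arXiv:2302.14230.

Ye, K., Han, Z., Duan, Y., Bai, T. (2022). Normalized power prior Bayesian analysis. *J. Statist. Plann. Inference* 216, 29–50. arXiv:2204.05615.

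## Appendix A. Proofs

Replace $S$ by its convex hull, and let $S'\subset\mathcal M$ be its closed $r_1$-neighborhood for some small $r_1>0$. The constants $c,C>0$, and those in $O(\cdot)$ and $\asymp$, depend only on the family, $\nu$ and $S$. Define
$$Z(t,\mu)=\int_\Theta\nu(\theta)\exp\{t[\mu'\theta-\psi(\theta)]\}\,d\theta,$$
and let $P_{t,\mu}$ be the corresponding probability distribution. The first lemma is the classical Laplace expansion, in a form that can be differentiated.

**Lemma A.1.** *For some $\varepsilon_0>0$ there is a smooth function $G$ on $S'\times[0,\varepsilon_0]$ such that, for $t\ge1/\varepsilon_0$,*
$$\log Z(t,\mu)=t\psi^*(\mu)-\tfrac k2\log t+G(\mu,1/t).$$
*Moreover, $e^{G(\mu,0)}=(2\pi)^{k/2}\nu(\theta(\mu))|\Sigma(\mu)|^{-1/2}$.*

*Proof.* Let $B(\theta,\mu)=\psi(\theta)-\mu'\theta+\psi^*(\mu)\ge0$. Then $e^{G}=\varepsilon^{-k/2}\int\nu e^{-B/\varepsilon}d\theta$. By compactness it suffices to treat $\mu$ near a given $\mu_1$. Split the integral with a smooth cutoff that equals 1 near $\theta(\mu_1)$.

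In the outer part, convexity gives $B\ge c(1+|\theta|)$. Also $\int\nu e^{-\tau B}d\theta$ is locally bounded in $\mu$, because $Z(\tau,\cdot)$ is finite and convex. Hence the outer part and each of its derivatives in $(\mu,\varepsilon)$ is $O(e^{-c'/\varepsilon})$ for some $c'>0$.

In the inner part, the Morse lemma with parameters (Hörmander, 1985, Appendix C.6) gives a smooth change of variable $z=z(\theta,\mu)$ with $B=|z|^2/2$. This part then equals $(2\pi)^{k/2}E\,a(\sqrt\varepsilon\,\xi,\mu)$. Here $\xi$ is standard normal, $a$ is smooth and compactly supported in $z$, and $a(0,\mu)=\nu(\theta(\mu))|\Sigma(\mu)|^{-1/2}$. By the heat equation, differentiating in $\varepsilon$ replaces $a$ by half its Laplacian. The expression is therefore smooth up to $\varepsilon=0$. ∎

**Notation and basic identities.** Put $\mu_0=T_0$ and $V(\theta)=B(\theta,\mu_0)$, so that $\log L(\theta|D_0)=\text{const}-n_0V$. Given $\delta$, the power prior is $P_{t,\mu}$ and the posterior is $P_{\tilde t,\tilde\mu}$, where
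$$t=t_0+\delta n_0,\quad \mu=\frac{t_0\mu_*+\delta n_0\mu_0}{t},\quad \tilde t=t+n,\quad s=\frac n{\tilde t},\quad \tilde\mu=(1-s)\mu+sT .$$
Write $\varepsilon=1/t$, $d=\mu-\mu_0$, $K=K(\mu_0,\mu)$ and $\chi=\chi(\mu_0,\mu)$. Let $U=E(V)$ and $W=t\operatorname{Var}(V)$ under $P_{t,\mu}$. A tilde denotes the same quantity at $(\tilde t,\tilde\mu)$. Then
$$\varepsilon-\tilde\varepsilon=s\varepsilon,\qquad \tilde\varepsilon=s/n,\qquad \varepsilon/s=1/t+1/n. \tag{A.1}$$
Differentiation under the integral sign gives
$$g=n_0(U-\tilde U),\qquad g'=-n_0^2\,\varepsilon\,\Gamma,\qquad\text{where }\Gamma=W-(1-s)\tilde W. \tag{A.2}$$

Let $\partial=n_0^{-1}\,d/d\delta$. On functions of $(\mu,\varepsilon)$ we have $\partial=-\varepsilon\mathcal E$, where $\mathcal E=d'\nabla_\mu+\varepsilon\,\partial/\partial\varepsilon$. Also $U=\psi^*(\mu_0)-\partial\log Z$ and $\operatorname{Var}(V)=-\partial U$, so $W=\mathcal EU$. Since $\nabla_\mu K=\Sigma(\mu)^{-1}d$, we have $\mathcal EK=\chi$. For large $t$, Lemma A.1 now gives
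$$U=K+\tfrac k2\varepsilon+\varepsilon A,\qquad W=\chi+\tfrac k2\varepsilon+\varepsilon(2A+H), \tag{A.3}$$
with $A=\mathcal EG$ and $H=(\mathcal E^2-\mathcal E)G$.

If $z=(d,\varepsilon)$, then $A=z'\nabla G$ and $H=z'\nabla^2G\,z$. Hence, uniformly on $S'$,
$$A=O(|z|),\quad \nabla A=O(1),\quad H=O(|z|^2),\quad\nabla H=O(|z|).$$
Let $R=\chi-2K$. From $K=\int_0^1y\,d'\Sigma(\mu_0+yd)^{-1}d\,dy$ we obtain
$$K\asymp\chi\asymp|d|^2,\quad \nabla K,\nabla\chi=O(|d|),\quad R=O(|d|^3),\quad\nabla R=O(|d|^2).$$
Finally, (A.1) and (A.3) give
$$U-\tilde U=\tfrac k2s\varepsilon+\rho-(\tilde K-K),\qquad \rho=\varepsilon A-\tilde\varepsilon\tilde A=s\varepsilon A+\tilde\varepsilon(A-\tilde A). \tag{A.4}$$

**Proof of Theorem 3.1(a), and of (i) $\Rightarrow$ (ii) in Theorem 3.2.**

Suppose that the conclusion fails. By (A.2), there is a sequence of instances with $n\to\infty$, each with a value of $\delta$ at which $U=\tilde U$ and $\Gamma\le0$. All of $\mu_0,\mu,\tilde\mu,T$ lie in $S$. We pass to subsequences freely.

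*Step 1: $t\to\infty$.* Suppose that $t$ is bounded. Since $\tilde t\to\infty$, (A.3) shows that $\tilde U\le C_1$ for some $C_1\ge2$, and that the posterior variance of $V$ tends to 0. As $U=\tilde U$, Markov's inequality gives $P_{t,\mu}(V\le2C_1)\ge1/2$.

The sets $\{V\le2C_1\}$ lie in one compact subset of $\Theta$. Indeed, $V\ge c|\theta|-C$, and $\psi$ is lower semicontinuous on $\mathbb R^k$ and infinite off $\Theta$. On that compact set, the integrand of $Z(t,\mu)$ is bounded above and below. It follows that $Z(t,\mu)\le C$, and that the density of $P_{t,\mu}$ is bounded below on $\{V\le 2C_1\}$.

The sets $\{V\le1\}$ and $\{2\le V\le3\}$ have Lebesgue measure bounded below, uniformly in $\mu_0\in S$. So the variance of $V$ under $P_{t,\mu}$ is bounded below. This contradicts $\Gamma\le0$.

*Step 2: relative sizes.* By Step 1 and (A.1), $\varepsilon=o(s)$. Put $r=\max(|d|,|\tilde d|)$. Equation (A.4) reads
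$$\tilde K-K=\tfrac k2s\varepsilon+\rho. \tag{A.5}$$
The first form of $\rho$ gives $\rho=O(\varepsilon r+\varepsilon^2)$. Hence $s\varepsilon\le C(r^2+\varepsilon^2)$, while $\varepsilon^2=o(s\varepsilon)$. The second form of $\rho$, together with $|\tilde\mu-\mu|=O(s)$, gives $\rho=O(s\varepsilon)$. Altogether,
$$s\varepsilon=O(r^2),\qquad\varepsilon=o(r),\qquad\rho=o(r^2),\qquad\tilde K-K=O(s\varepsilon). \tag{A.6}$$
In particular, $r>0$.

*Step 3: the leading term of $\Gamma$.* By (A.3), $W-2U=R-\frac k2\varepsilon+\varepsilon H$. Write $\Gamma=s\tilde W+W-\tilde W$, and use $U=\tilde U$ and (A.5). This gives
$$\Gamma=\Gamma_0(\tilde\mu)+s\rho+s\tilde\varepsilon(2\tilde A+\tilde H)+(\varepsilon H-\tilde\varepsilon\tilde H),$$
where
$$\Gamma_0(\tilde\mu)=s(\tilde\chi-\tilde K+K)+R-\tilde R .$$
By (A.6), the second and third terms are $o(sr^2)$. The last term equals $s\varepsilon H+\tilde\varepsilon(H-\tilde H)=O(s\varepsilon r^2+s\varepsilon r)$, which is also $o(sr^2)$. We therefore reach a contradiction once we show that $\Gamma_0(\tilde\mu)\ge csr^2$.

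*Step 4: the case $r/s\to0$.* Here $R,\tilde R=O(r^3)=o(sr^2)$, and $\tilde\chi=2\tilde K+\tilde R$. So
$$\Gamma_0(\tilde\mu)=s(K+\tilde K)+o(sr^2)\ge csr^2.$$

*Step 5: the case $r\ge cs$.* By (A.6), $\tilde K-K=o(sr)=o(r^2)$. Hence $|d|\asymp|\tilde d|\asymp r$. In Theorem 3.1 we have $t_0=0$ and so $d=0$. This case is then impossible, and Theorem 3.1(a) is proved.

Now assume (F). Near $y=1$, the function $y\mapsto K(\mu_0,\mu_0+y\tilde d)$ has derivative at least $cr^2$. Hence there is a point $\hat\mu=\mu_0+y\tilde d$ with
$$K(\mu_0,\hat\mu)=K,\qquad |\hat\mu-\tilde\mu|=o(s).$$
Between $\tilde\mu$ and $\hat\mu$, the gradient of $\Gamma_0$ is $O(sr+r^2)=O(r^2)$. With $\hat\chi=\chi(\mu_0,\hat\mu)$, we obtain
$$\Gamma_0(\tilde\mu)=\Gamma_0(\hat\mu)+o(sr^2)=\chi-(1-s)\hat\chi+o(sr^2).$$

Write $\hat\mu=(1-s)\mu+s\hat x$, so that $\hat x=T+o(1)$. For a fixed small $\beta>0$, the point $x=\mu+(1+\beta)(\hat x-\mu)$ eventually lies in $S'$. Moreover $\hat\mu=(1-s')\mu+s'x$ with $s'=s/(1+\beta)$. Condition (F) gives $\chi\ge(1-s')\hat\chi$, and therefore
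$$\chi-(1-s)\hat\chi\ge(s-s')\hat\chi\ge csr^2 .$$
This is the required contradiction. ∎

**Proof of Theorem 3.1(b).** Take $\delta=1$. Then $t=n_0$, $d=0$, $\tilde\mu=\bar T$ and $Q=2\tilde K/(s\varepsilon)$. Put $r=|\tilde d|=s|T-T_0|$.

*The case $r\le r_1$.* Now $\tilde\mu\in S'$, and $r\asymp\sqrt{s\varepsilon Q}$. The second form of $\rho$ gives $\rho=O(s\varepsilon^2+\tilde\varepsilon r)$. Since $\tilde\varepsilon^2\le s\varepsilon/n$, it follows that $\rho/(s\varepsilon)=O(\varepsilon+\sqrt{Q/n})$.

For the Jeffreys prior, $G(\mu,0)$ is constant, so $A=\varepsilon A_1$ with $A_1$ smooth. Then $\rho=O(s\varepsilon^2+\varepsilon^2r)$. Since $\varepsilon\le s$, we have $r=O(s\sqrt Q)$, and so $\rho/(s\varepsilon)=O(\varepsilon+\varepsilon\sqrt Q)$.

In both situations, (A.4) yields
$$\frac{2g(1)}{n_0s\varepsilon}=k-Q+O\{\eta(1+\sqrt Q)\}.$$
For $Q\ge k$ we have $\sqrt Q\le\sqrt k+(Q-k)/2$. So, for suitable $C$ and large $N$, we get $g(1)>0$ when $Q\le k-C\eta$, and $g(1)<0$ when $Q\ge k+C\eta$.

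*The case $r>r_1$.* The function $K(\mu_0,\cdot)$ increases along rays from $\mu_0$, so $Q\ge cn_0$ is large. We show that $g(1)<0$.

Let $\theta_0=\theta(\mu_0)$. The posterior density is proportional to $\nu(\theta)\exp\{\tilde t[\tilde d'(\theta-\theta_0)-V(\theta)]\}$. For a small $b>0$, let $B_1$ and $B_2$ be the balls of radius $b$ centered at $\theta_0$ and at $\theta_0+3b\tilde d/r$. On both balls, $0\le V\le Cb^2$. The ratio of their posterior probabilities therefore satisfies
$$P_{\tilde t,\tilde\mu}(B_1)/P_{\tilde t,\tilde\mu}(B_2)\le C\exp\{-\tilde t(br_1-Cb^2)\}.$$
This is at most 1 for a fixed small $b$ and large $N$. By convexity, $V\ge c$ outside $B_1$, so $\tilde U\ge c/2$. Since $U=O(1/n_0)$, we get $g(1)<0$.

*Equivalence.* If (S3) holds, the two cases show that $r\le r_1$ and $Q\le k+1$. Then $|T-T_0|=r/s=O(\sqrt{\varepsilon/s})$, so $T\in S'$ for large $N$. Part (a), applied to $S'$, gives (S1). ∎

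**Proof of the remaining implications in Theorem 3.2.** Section 2.2 shows that (ii) implies (iii) and (iv). It remains to show that (iii) and (iv) both fail when (F) fails.

Suppose that (F) fails at $(\mu_0,\mu,x,s)$. Define $\Psi(t,a)=t\psi^*(a/t)$ and
$$\lambda(u)=\big(1-s+u,\ (1-s)\mu+u\mu_0\big),\qquad\Lambda(u)=\Psi\{\lambda(u)+(s,sx)\}-\Psi\{\lambda(u)\}.$$
The first two derivatives of $\Psi$ in the direction $(1,\mu_0)$ are $\psi^*(\mu_0)-K(\mu_0,a/t)$ and $\chi(\mu_0,a/t)/t$. Hence
$$\Lambda'(0)=K-\tilde K=0,\qquad\Lambda''(0)=\tilde\chi-\chi/(1-s)>0.$$
Choose $u_0>0$ so small that $\Lambda$ is defined with $\Lambda''>0$ on $[-2u_0,2u_0]$, and that
$$\Lambda(-2u_0)>\Lambda(u_0),\qquad \Lambda(2u_0)>\Lambda(-u_0).$$

Let $u_1$ be $-2u_0$ or $-u_0$, and let $L\to\infty$. Take
$$(t_0,t_0\mu_*)=L\lambda(u_1),\qquad n=\lceil Ls\rceil,\qquad n_0=\lceil3Lu_0\rceil .$$
By the law of large numbers, there are samples of these sizes with $T\to x$ and $T_0\to\mu_0$. For large $L$, the initial prior is proper.

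Since $m(\delta)\propto Z(\tilde t,\tilde\mu)/Z(t,\mu)$, Lemma A.1 shows that
$$L^{-1}\log\{m(\delta)/m(0)\}\longrightarrow\Lambda(u_1+3u_0\delta)-\Lambda(u_1)\quad\text{in }C^2[0,1].$$
For large $L$, therefore, $\log m$ is strictly convex and $g(0)<0<g(1)$, so the posterior is U-shaped.

If $u_1=-2u_0$, then $m(0)>m(1)$, so (S3) holds and (S2) fails. If $u_1=-u_0$, then $m(1)>m(0)$, so (S2) holds and (S1) fails. ∎

**Proof of Corollary 3.3.** (a) Distinct points with equal values of $K(\mu_0,\cdot)$ lie on opposite sides of $\mu_0$. Consider first $\mu<\mu_0<\tilde\mu$. Put $w(y)=(a_+-y)/(a_+-\mu_0)$, or $w\equiv1$ if $a_+=\infty$. The supremum of $1-s$ over $x<a_+$ is $w(\tilde\mu)/w(\mu)$. So for such pairs, (F) states that
$$w(\tilde\mu)\tilde\chi\le w(\mu)\chi\quad\text{whenever }\tilde K=K. \tag{A.7}$$

Let $q=w^3/v$. We have
$$K(\mu_0,y)=\int_{\mu_0}^y\frac{u-\mu_0}{w(u)^3}\,q(u)\,du,\qquad\int_{\mu_0}^y\frac{u-\mu_0}{w(u)^3}\,du=\frac{(y-\mu_0)^2}{2w(y)^2}.$$
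It follows that
$$\frac{2K(\mu_0,y)}{w(y)\chi(\mu_0,y)}=\frac{\bar q}{q(y)},$$
where $\bar q$ is a weighted average of $q$ between $\mu_0$ and $y$.

If $q$ is nonincreasing, then $w(\tilde\mu)\tilde\chi\le2\tilde K=2K\le w(\mu)\chi$, which is (A.7). If $q'(\mu_0)>0$ for some $\mu_0$, both inequalities are strictly reversed for pairs close to $\mu_0$, and (A.7) fails. The condition $q'\le0$ is the left inequality in (3.1). By reflection, the pairs with $\tilde\mu<\mu_0<\mu$ give the right inequality.

(b) If $\mathcal M=\mathbb R^k$, every $s\in(0,1)$ is possible for given $\mu$ and $\tilde\mu$. Letting $s\to0$ and exchanging the two points, we see that (F) forces $\chi$, and hence $R$, to be constant on each KL sphere.

Taylor expansion gives $R=\frac13\nabla^3\psi^*(\mu_0)[d,d,d]+O(|d|^4)$. Compare the two points of a small sphere that lie in opposite directions from $\mu_0$. The ratio of their distances from $\mu_0$ tends to 1, so $\nabla^3\psi^*(\mu_0)=0$. As $\mu_0$ is arbitrary, $\psi$ is quadratic and $T(x)$ is normal with known covariance. Conversely, in that family $\chi=2K$, so (F) holds. ∎

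**Proof of Theorem 3.4.** Parts (a) and (b) use a sign-change argument of the kind employed by Levin and Reeds (1977).

Let $u$ be a positive multiple of $\delta$, and suppose that
$$\frac{d}{du}\log m=\int_0^\infty\frac{\kappa(x)}{(u+x)^2}\,dx,$$
where $\kappa$ is bounded, nonnegative on $(0,x_*)$ and nonpositive on $(x_*,\infty)$, for some $x_*\in[0,\infty]$. If $\kappa=0$ almost everywhere, then $m$ is constant. Otherwise, at any zero of this derivative,
$$\frac{d^2}{du^2}\log m=-2\int_0^\infty\frac{\kappa(x)}{(u+x)^2}\Big(\frac1{u+x}-\frac1{u+x_*}\Big)dx<0 .$$
It thus suffices to find such a $\kappa$.

For an integer $y\ge0$, let $(a)_y$ be the rising factorial. Let $N_y(a)=\min(y,\lceil a_+\rceil)$, with $a_+=\max(a,0)$, be the number of integers $0\le j<y$ with $j<a$. For $\alpha>0$ and $p\ge0$,
$$\frac d{du}\log(\alpha+pu)_y=\sum_{j=0}^{y-1}\frac p{\alpha+j+pu}=\int_0^\infty\frac{N_y(px-\alpha)}{(u+x)^2}\,dx .$$

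(a) The three models have likelihoods of the same form. Let $y,z$ and $y_0,z_0$ be the total numbers of successes and failures. Put $u=\delta(y_0+z_0)$, $p=y_0/(y_0+z_0)$ and $q=1-p$. Then
$$m\propto\frac{(\alpha+pu)_y(\beta+qu)_z}{(\alpha+\beta+u)_{y+z}}.$$
With $a=px-\alpha$ and $b=qx-\beta$, the kernel is
$$\kappa=N_y(a)+N_z(b)-N_{y+z}(a+b).$$

If $a\le y$ and $b\le z$, then $\kappa\ge\lceil a_+\rceil+\lceil b_+\rceil-\lceil(a+b)_+\rceil\ge0$. So at a point where $\kappa<0$, we may assume by symmetry that $a>y$. There $N_{y+z}(a+b)>y$, and hence $a+b>y$.

Both inequalities persist for larger $x$, and together they imply $a+b>y+b_+$. Consequently
$$N_{y+z}(a+b)\ge N_{y+z}(y+b_+)=y+N_z(b),$$
so $\kappa\le0$ from that point on.

(b) Let the initial prior have shape $\alpha$ and rate $\beta$. In both models,
$$m\propto\frac{(\alpha+pu)_y\,(\beta+u)^{\alpha+pu}}{(\beta+\gamma+u)^{\alpha+pu+y}} .$$
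For Poisson data, $u=\delta n_0$, $p=T_0$, $y=nT$ and $\gamma=n$. For gamma data with shape $\ell$ and sample means $\bar x$ and $\bar x_0$, we have $u=\delta n_0\bar x_0$, $p=\ell/\bar x_0$, $y=n\ell$ and $\gamma=n\bar x$.

With $a=px-\alpha$, direct integration confirms that the kernel is
$$\kappa(x)=\begin{cases}N_y(a),&x<\beta,\\ N_y(a)-a,&\beta<x<\beta+\gamma,\\ N_y(a)-y,&x>\beta+\gamma.\end{cases}$$
The first piece is nonnegative and the last is nonpositive. The middle piece is nonnegative when $a\le y$ and negative when $a>y$. This is the required sign pattern.

(c) By an affine change of variable, take $\Sigma=I$ and $T_0=0$. The flat prior corresponds to $t_0=0$. With $t=t_0+\delta n_0$ and $y=1/t+1/n$, the predictive law of $T$ is $N_k(t_0\mu_*/t,\,yI)$. Put $a=T+t_0\mu_*/n$ and $b=t_0\mu_*$. Then
$$\log m=\text{const}-\frac k2\log y-\frac{|a|^2}{2y}-\frac{|b|^2y}2 .$$
As a function of $\log y$, this has negative second derivative unless $a=b=0$, in which case it has no stationary point. Since $dy/d\delta<0$, the claim follows. ∎

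**Proof of Result 1.** Let $p,q,\tilde q$ be the probability vectors corresponding to $\mu_0,\mu,\tilde\mu$. Then $K=\sum p_i\log(p_i/q_i)$ and $\chi=\sum p_i^2/q_i-1$. Put $\gamma=1/(1-s)$, so that $\gamma\tilde q_i\ge q_i$. Define
$$\kappa=\sum_ip_i\,\mathbf 1_{[q_i/p_i,\ \gamma\tilde q_i/p_i]}-\mathbf 1_{[1,\gamma]} .$$
Direct integration gives
$$\int\kappa(y)\,dy=0,\qquad\int\frac{\kappa(y)}y\,dy=K-\tilde K=0,\qquad\int\frac{\kappa(y)}{y^2}\,dy=\chi-(1-s)\tilde\chi .$$
Both $\kappa(y)$ and $(y^{-1}-1)(y^{-1}-\gamma^{-1})$ are nonpositive on $[1,\gamma]$ and nonnegative elsewhere. The integral of their product is therefore nonnegative, and it equals $\chi-(1-s)\tilde\chi$. ∎

**Proof of Result 2.** By affine invariance, let $\mu_0$ correspond to the standard normal distribution.

*The univariate case.* If $\mu$ corresponds to $N(\xi,\sigma^2)$, put $p=1/\sigma^2$ and $w=(1+\xi^2)p\ge p$. Then
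$$2K=w-1-\log p,\qquad2\chi=w^2+1-2p .$$
The equality $\tilde K=K$ means that $\tilde w=w+\ell$ and $\tilde p=pe^\ell$ for some real $\ell$. Thus $2\chi=\varphi(0)$ and $2\tilde\chi=\varphi(\ell)$, where
$$\varphi(y)=(w+y)^2+1-2pe^y.$$

Suppose that $\ell\le0$. The derivative $\varphi'(y)=2(w+y-pe^y)$ is concave, and it is nonnegative at $y=\ell$ and at $y=0$. Hence $\tilde\chi\le\chi$.

Suppose that $\ell>0$. A mixture with weight $1-s$ on $N(\xi,\sigma^2)$ has variance at least $(1-s)\sigma^2$, so $1-s\le e^{-\ell}$. Moreover,
$$e^\ell\varphi(0)-\varphi(\ell)=(e^\ell-1)w^2-2\ell w+e^\ell-1-\ell^2.$$
This quadratic in $w$ has discriminant $4\{\ell^2e^\ell-(e^\ell-1)^2\}\le0$, so it is nonnegative. Hence $(1-s)\tilde\chi\le\chi$, and (F) holds.

*The multivariate case.* Consider the laws $N(0,\operatorname{diag}(1/w_i))$, for which
$$2K=\sum_i(w_i-1-\log w_i),\qquad 2\chi=\sum_i(w_i-1)^2.$$
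Two such laws are related as in (F), with $x\in\mathcal M$, whenever $\tilde w_i<w_i/(1-s)$ for all $i$.

Take $w=(5,2,1,\dots,1)$. For small $y>0$, set $\tilde w_1=5(1+y)$, leave the coordinates beyond the second unchanged, and choose $\tilde w_2=2-8y+O(y^2)$ so that $\tilde K=K$. Then $\chi=17/2$ and $\tilde\chi=\chi+12y+O(y^2)$.

The choice $1/(1-s)=1+6y/5$ satisfies the constraints. Since $24/17>6/5$, it gives $(1-s)\tilde\chi>\chi$ for small $y$. Hence (F) fails. ∎
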